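\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Grothendieck groups via composition series]{Grothendieck groups of
isotypic abelian varieties via composition series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G10, 14K02, 19A99}
\keywords{Abelian varieties, Grothendieck groups, composition series}

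\begin{abstract}
We give a short proof of Shnidman's formula for the Grothendieck group of the
abelian varieties isogenous to powers of a simple abelian variety, over an
algebraically closed field of characteristic $0$. The proof is a
Jordan--H\"older argument, and it also describes this group over any perfect
field.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main result of \cite{shnidman}. Fix a
simple abelian variety $A$ of dimension $g$ over a field $k$. The abelian
varieties isogenous to a power of $A$, including $0$, form a category $\CC_A$.
Its Grothendieck group $K_0(A)$ has a generator $[X]$ for each isomorphism
class, and a relation $[Y]=[X]+[Z]$ for each sequence
$0\to X\to Y\to Z\to 0$ in $\CC_A$ which is exact as a sequence of group
schemes. The classes of dimension $0$ form a subgroup $G(A)$, with quotient
$\Z$, and the problem is to compute this subgroup.

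The answer involves the division algebra $D=\End(A)\otimes\Q$ and its center
$F$. Put $e=[F:\Q]$ and $d^2=[D:F]$. Denote by $F^+\subset F^\times$ the
subgroup defined by positivity at every real place where $D$ ramifies, and by
$\Q_+$ the multiplicative group of positive rationals.

\begin{theorem}[{Shnidman \cite[Thm.\ 1.2]{shnidman}}]\label{main}
If $k$ is algebraically closed of characteristic $0$, then there is a unique
isomorphism
\[
\deg\colon G(A)\simeq \Q_+\big/\Nm_{F/\Q}(F^+)^{2g/de}
\]
taking $[B]-[B']$ to the class of $\deg f$, for every isogeny
$f\colon B\to B'$ between simple objects of $\CC_A$.
\end{theorem}

The only earlier proof we know is the original one \cite[\S\S3--5]{shnidman}.
It assigns to each object the degree of an isogeny to $A^n$, modulo degrees of
endomorphisms of $A$. This invariant is shown to be well defined using
Dieudonn\'e's theorem on $\GL_n(D)$, a principal polarization and dual
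isogenies, and to be additive using polarizations again. Injectivity is a
separate argument, based on pairs of subgroups with trivial intersection and an
induction with auxiliary subgroups.

We replace all of these steps by the study of one relation:
\begin{equation}\label{relation}
[B]-[B']=[C]-[C']
\end{equation}
whenever $B\to B'$ and $C\to C'$ are isogenies with isomorphic kernels. This
relation and its proof come from \cite[\S2]{shnidman}, in an argument credited
to Julian Rosen. There it is applied to the category of all abelian varieties,
and plays no part in the computation of $G(A)$.

Our observation is that the classes of simple objects satisfy \emph{no other
relations}. The reason is that the textbook induction for the Jordan--H\"older
theorem breaks down for abelian varieties at a single step, and the discrepancy
is exactly \eqref{relation}. The degree map therefore needs to be defined only
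on simple objects, and its inverse can be written down at once. No matrices,
polarizations or dual varieties enter.

In this argument the hypothesis on $k$ serves to list the simple finite group
schemes. So it also applies in characteristic $p$ and over finite fields, the
two settings left for future work in \cite[\S1]{shnidman}. Let $\Lambda$ be the
free abelian group on the isomorphism classes of simple finite group schemes
that embed in some variety isogenous to $A$. For an isogeny $f$ between such
varieties, let $\kappa(f)\in\Lambda$ be the sum of the Jordan--H\"older factors
of $\ker f$. Let $P\subset\Lambda$ be the subgroup generated by the
$\kappa(\alpha)$, for isogenies $\alpha\colon A\to A$.

\begin{theorem}\label{perfect}
If $k$ is perfect, then there is a unique isomorphism $G(A)\simeq\Lambda/P$
taking $[B]-[B']$ to the class of $\kappa(f)$, for every isogeny
$f\colon B\to B'$ between simple objects of $\CC_A$.
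\end{theorem}

Over finite fields, the group $\Lambda$ was studied by Howe \cite{howe}.
Theorem \ref{perfect} is analogous to the exact sequence of Heller and Reiner
\cite{hellerreiner} for the Grothendieck group of an order, but we use no
results from $K$-theory.

Section 2 presents $K_0(A)$ by generators and relations, and Section 3 deduces
Theorem \ref{main}. Section 4, which is not needed for Theorem \ref{main},
contains the proof of Theorem \ref{perfect} and some examples.

\section{A presentation of $K_0(A)$}

Here $k$ may be any perfect field. We use freely the isomorphism theorems for
commutative group schemes, and the fact that being isogenous is an equivalence
relation. By Poincar\'e reducibility, $\CC_A$ is closed under abelian
subvarieties and quotients, and its simple objects are the varieties isogenous
to $A$.

A \emph{composition series} of an object $X$ is a chain of abelian subvarieties
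$0=X_0\subset\dots\subset X_n=X$ whose factors $X_i/X_{i-1}$ are simple. Such
a series exists, by induction on $\dim X$, so the classes of simple objects
generate $K_0(A)$. As these all have dimension $g$, the differences $[B]-[A]$
with $B$ simple generate $G(A)$. This gives the uniqueness in both theorems.

\begin{lemma}[{Rosen; see \cite[\S2]{shnidman}}]\label{rosen}
If two isogenies $B\to B'$ and $C\to C'$ in $\CC_A$ have isomorphic kernels,
then $[B]-[B']=[C]-[C']$ in $K_0(A)$.
\end{lemma}

\begin{proof}
Identify both kernels with one group scheme $H$, embed $H$ diagonally in
$B\times C$, and set $X=(B\times C)/H$, an object of $\CC_A$. The diagonal
meets each factor trivially, so $B$ and $C$ embed in $X$, with $X/B\simeq C'$
and $X/C\simeq B'$. Hence $[B]+[C']=[X]=[C]+[B']$.
\end{proof}

The next lemma says that there are no further relations.

\begin{lemma}\label{extend}
Let $\chi$ be a function from the isomorphism classes of simple objects of
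$\CC_A$ to an abelian group $M$. Suppose that, for an isogeny
$f\colon B\to B'$ of simple objects, $\chi(B)-\chi(B')$ depends only on the
isomorphism class of $\ker f$. Then $[B]\mapsto\chi(B)$ extends to a
homomorphism $K_0(A)\to M$.
\end{lemma}

\begin{proof}
For any object $X$, let $\chi(X)$ be the sum of the values of $\chi$ on the
factors of a composition series. We show by induction on $\dim X$ that the
choice of series does not matter, the case $X=0$ being clear.

Take two series, with first non-zero terms $B$ and $C$. By induction their sums
are $\chi(B)+\chi(X/B)$ and $\chi(C)+\chi(X/C)$, so we may assume $B\neq C$.
Since $B$ and $C$ are simple, the group scheme $H=B\cap C$ is then finite. Put
$S=B+C$. We may compute $\chi(X/B)$ from a series beginning with the simple
subvariety $S/B\simeq C/H$, and $\chi(X/C)$ from one beginning with
$S/C\simeq B/H$. The two sums become
\[
\chi(B)+\chi(C/H)+\chi(X/S)
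\qquad\text{and}\qquad
\chi(C)+\chi(B/H)+\chi(X/S).
\]
They are equal, because $B\to B/H$ and $C\to C/H$ have the same kernel.

Now let $0\to X\to Y\to Z\to0$ be exact. A composition series of $X$, followed
by the preimage of one of $Z$, is a composition series of $Y$. Thus
$\chi(Y)=\chi(X)+\chi(Z)$.
\end{proof}

\section{Computation of $G(A)$ in characteristic $0$}

Now let $k$ be algebraically closed of characteristic $0$, and let
$N\subset\Q_+$ be the subgroup generated by the degrees of the isogenies
$A\to A$.

\begin{theorem}\label{degree}
There is an isomorphism $\deg\colon G(A)\to\Q_+/N$ taking $[B]-[B']$ to the
class of $\deg f$, for every isogeny $f\colon B\to B'$ of simple objects.
\end{theorem}

\begin{proof}
For simple $B$, let $\chi(B)\in\Q_+/N$ be the class of $\deg u$, where
$u\colon B\to A$ is an isogeny. This does not depend on $u$: if we fix an
isogeny $v\colon A\to B$, then $\deg u\cdot\deg v=\deg(uv)\in N$ for every $u$.
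Composing an isogeny $f\colon B\to B'$ with an isogeny $B'\to A$ gives
\[
\chi(B)/\chi(B')=\deg f \quad\text{in }\Q_+/N.
\]
Since $\deg f$ is the order of $\ker f$, Lemma \ref{extend} applies.
Restricting the resulting homomorphism to $G(A)$, we obtain a map $\deg$ with
the stated values.

To invert it, choose for each prime $\ell$ a subgroup $H_\ell\subset A$ of
order $\ell$. As $\Q_+$ is free abelian on the primes, there is a homomorphism
\[
\delta\colon\Q_+\to G(A),\qquad \delta(\ell)=[A]-[A/H_\ell].
\]
For every isogeny $f\colon B\to B'$ of simple objects, we have
\begin{equation}\label{delta}
\delta(\deg f)=[B]-[B'].
\end{equation}
Indeed, both sides add under composition, so we may assume that $f$ has prime
degree $\ell$. Then $\ker f\simeq\Z/\ell\Z\simeq H_\ell$, and \eqref{delta} is
Lemma \ref{rosen}.

Taking $B=B'=A$ in \eqref{delta} shows that $\delta$ factors through $\Q_+/N$.
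The composite $\deg\circ\,\delta$ fixes the class of each prime, and
$\delta\circ\deg$ fixes each generator $[B]-[A]$ by \eqref{delta}. So the two
maps are mutually inverse.
\end{proof}

It remains to express $N$ in terms of $F$. This step is the same as in
\cite[Prop.\ 5.4]{shnidman}, and is valid in any characteristic.

\begin{proposition}\label{norms}
We have $N=\Nm_{F/\Q}(F^+)^{2g/de}$.
\end{proposition}

\begin{proof}
Let $\Nrd\colon D^\times\to F^\times$ be the reduced norm. Every isogeny
$\alpha\colon A\to A$ satisfies
\[
\deg\alpha=\Nm_{F/\Q}(\Nrd\alpha)^{2g/de}
\]
by \cite[\S19]{mumford}. These isogenies generate $D^\times$, since each
element of $D^\times$ has the form $\alpha/n$ with $n$ a positive integer.
Finally, $\Nrd(D^\times)=F^+$ by the Hasse--Schilling--Maass norm theorem
\cite[Thm.\ 33.15]{reiner}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The case of a perfect field}

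Let $k$ be perfect. Finite commutative group schemes over $k$ form an abelian
category in which every object has finite length. If $f\colon B\to B'$ is an
isogeny of simple objects, a Jordan--H\"older filtration $(H_i)$ of $\ker f$
factors $f$ into isogenies $B/H_{i-1}\to B/H_i$ with simple kernels. Thus
$\kappa(f)$ is a well-defined element of $\Lambda$. Moreover
$\kappa(f'f)=\kappa(f')+\kappa(f)$, because $\ker(f'f)$ is an extension of
$\ker f'$ by $\ker f$.

\begin{proof}[Proof of Theorem \ref{perfect}]
We repeat the proof of Theorem \ref{degree} with $\kappa$ in place of the
degree. For simple $B$ and isogenies $u\colon B\to A$ and $v\colon A\to B$, we
have $\kappa(u)+\kappa(v)\in P$. So the class $\chi(B)$ of $\kappa(u)$ in
$\Lambda/P$ is independent of $u$, and $\chi(B)-\chi(B')$ is the class of
$\kappa(f)$ for every isogeny $f\colon B\to B'$. Lemma \ref{extend} now gives a
homomorphism $\chi\colon G(A)\to\Lambda/P$ with the stated values.

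For each basis element $H$ of $\Lambda$, choose an embedding of $H$ in a simple
object $C$, and put $\delta(H)=[C]-[C/H]$. This defines
$\delta\colon\Lambda\to G(A)$. By Lemma \ref{rosen}, the formula
$\delta(\kappa(f))=[B]-[B']$ holds when $\ker f$ is simple, and hence, by
composition, for all $f$. In particular $\delta(P)=0$. Finally,
$\chi\circ\delta$ fixes the class of each $H$, and $\delta\circ\chi$ fixes each
$[B]-[A]$.
\end{proof}

\begin{example}
Let $k$ be algebraically closed of characteristic $p$. The simple finite
commutative group schemes are $\mu_p$, $\alpha_p$, and $\Z/\ell\Z$ for all
primes $\ell$.

If $A$ has $p$-rank $0$, then $\alpha_p$ is the only one of order $p$ which
occurs in $\Lambda$. Taking orders identifies $\Lambda/P$ with $\Q_+/N$, so the
formula of Theorem \ref{main} holds for $A$. A supersingular elliptic curve has
$F^+=\Q_+$ and $2g=de$, and we recover the equality $G(A)=0$ of
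\cite[Thm.\ 1.8]{shnidman}.

If instead $A$ is an elliptic curve with $\End(A)=\Z$, then $A$ is ordinary,
and $\Lambda$ has a basis consisting of $\mu_p$ and the $\Z/\ell\Z$. The
subgroup $P$ is generated by $[\Z/p\Z]+[\mu_p]$ and the elements
$2[\Z/\ell\Z]$ with $\ell\neq p$. Hence
$G(A)\simeq\Z\oplus\bigoplus_{\ell\neq p}\Z/2\Z$, as found in
\cite[\S6]{shnidman}.
\end{example}

\begin{example}
Let $k=\F_q$, let $\pi$ be the Frobenius endomorphism of $A$, and let
$R=\Z[\pi,q/\pi]$, an order in $F$. Write $I(R)$ for the Grothendieck group of
$R$-modules of finite length, and define $\dv\colon F^\times\to I(R)$ by
$\dv(a/b)=[R/aR]-[R/bR]$ for non-zero $a,b\in R$. Howe
\cite[Thms.\ 3.1 and 3.5]{howe} constructs an isomorphism $\Lambda\simeq I(R)$
taking $\kappa(\alpha)$ to $\dv(\Nrd\alpha)$ for every isogeny
$\alpha\colon A\to A$. Together with Theorem \ref{perfect} and the equality
$\Nrd(D^\times)=F^+$, this gives
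\[
G(A)\simeq I(R)\big/\dv(F^+).
\]
When $F$ has no real place and $R$ is its maximal order, $G(A)$ is therefore
the ideal class group of $F$.
\end{example}

\end{document}
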